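\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\forb}{forb}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Forbidden Families of Tree-like Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A (0,1)-matrix is \emph{simple} when its columns are distinct, and $\forb(m,\cF)$ is the largest number of columns of an $m$-rowed simple matrix containing no row and column permutation of a member of $\cF$. Anstee and Sali conjectured that the growth of $\forb(m,F)$ is governed by products of identity, complemented identity and triangular matrices. This was recently disproved. We show that the predicted upper bound holds in every dimension, up to a factor $m^{o(1)}$, once the identity and complemented identity factors are thinned out to a tight tree: every simple matrix with $m^{k+\eps}$ columns contains all small tree products of some type with $k+1$ factors. The case $k=0$ follows from the Balogh--Bollob\'as theorem. We deduce that the conjectured exponent is correct for all configurations with at most three distinct columns, and for all families of these. It can be wrong for four columns. We also characterize the finite families with $\forb(m,\cF)\le m^{1+o(1)}$.
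\end{abstract}

\maketitle

\section{Introduction}

Extremal graph theory asks how many edges a graph can have when a fixed subgraph is excluded. The corresponding question for set systems excludes a trace, and is conveniently stated for matrices. A (0,1)-matrix is \emph{simple} if its columns are distinct. We write $F\prec A$, and call $F$ a \emph{configuration} of $A$, if some submatrix of $A$ is a row and column permutation of $F$. With $|A|$ denoting the number of columns, put
\[
\forb(m,\cF)=\max\{|A| : A\text{ is simple, has $m$ rows, and }F\nprec A\text{ for all }F\in\cF\}.
\]

Let $I_t$ be the $t\times t$ identity matrix, $I_t^c$ its (0,1)-complement, and $T_t$ the $t\times t$ matrix with 1's on and above the diagonal. The columns of the product $A\times B$ are all columns obtained by stacking a column of $A$ on a column of $B$. A \emph{$p$-fold product} has $p$ factors, each of the form $I_t$, $I_t^c$ or $T_t$. Its \emph{type} records how many factors of each kind it has. Let $X(\cF)$ be the largest $p$ such that the $p$-fold products of some type avoid $\cF$ for all $t$. Then $\forb(m,\cF)=\Omega(m^{X(\cF)})$ whenever $X(\cF)\ge1$. Much of the subject has been guided by the following conjecture; see \cite{survey}.

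\begin{conj}[Anstee and Sali \cite{AS05}]\label{conj}
For a single configuration $F$ with $X(F)\ge1$ we have $\forb(m,F)=\Theta(m^{X(F)})$.
\end{conj}

This holds when $F$ has at most three rows \cite{AS05}, when it has two columns \cite{AKe}, and when it consists of repeated copies of a two-columned matrix \cite{AL}. Anstee, Sali and Wu \cite{ASW} have now shown that it is false in general, using an extension of the 4-cycle. They conjecture instead that the right order is always attained by a submatrix of a product. For families the formula was already known to fail, since $\forb(m,\{I_2\times I_2,T_2\times T_2\})=\Theta(m^{3/2})$ \cite{AKRS}. Anstee and Koch \cite{AK} and Sali and Spiro \cite{SS} nevertheless found that it gives the right answer for many families of minimal quadratic and cubic configurations.

These upper bounds were proved one class of configurations at a time. The general theorem that does force a large matrix to contain a product concerns one factor only.

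\begin{thm}[Balogh and Bollob\'as \cite{BB}]\label{thm:BB}
For every $t$, the function $\forb(m,\{I_t,I_t^c,T_t\})$ is bounded by a constant depending only on $t$.
\end{thm}

We extend this to any number of factors. Whole products cannot be forced, because the incidence matrix of a graph of large girth can have $m^{1+\eps}$ columns. Such a graph does contain all small trees, which suggests the following definition.

A \emph{$j$-partite tight tree} is a hypergraph with $j$ parts, obtained from one transversal edge by repeating this step: take an existing edge, replace one of its vertices by a new vertex in the same part, and add the result as an edge. For such a tree $\cT$ and $\sigma\in\{0,1\}^j$, let $M(\cT,\sigma)$ have a row for each vertex and a column for each edge. The entry at a vertex $x$ of part $i$ and an edge $e$ is $\sigma_i$ if $x\in e$, and $1-\sigma_i$ otherwise. For $j=0$ the matrix is one empty column. A \emph{$K$-fold tree product} is a matrix
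\[
M(\cT,\sigma)\times \underbrace{T_t\times\cdots\times T_t}_{K-j}.
\]
It is a submatrix of a $K$-fold product with a factor $I$ for each $\sigma_i=1$ and a factor $I^c$ for each $\sigma_i=0$, and we assign it the type of that product.

\begin{thm}\label{thm:main}
Let $k\ge0$. Suppose that for every type of $(k+1)$-fold product, some member of $\cF$ is a configuration of a tree product of that type. Then
\[
\forb(m,\cF)\le m^{k+o(1)}.
\]
\end{thm}

Thus Conjecture~\ref{conj} gives the correct exponent whenever $F$ embeds in the $(X(F)+1)$-fold products in a tree-like way. The term $o(1)$ cannot be removed from Theorem~\ref{thm:main} (Remark~\ref{rem:DS}). We give two applications.

\begin{cor}\label{cor:three}
If every member of $\cF$ has at most three distinct columns, with any multiplicities, and $X(\cF)\ge1$, then $\forb(m,\cF)=m^{X(\cF)+o(1)}$.
\end{cor}

There is no restriction on the number of rows. The statement is false for four columns, even for a single configuration (Remark~\ref{rem:four}).

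\begin{cor}\label{cor:linear}
Let $\cF$ be finite. If for each of the six types of $2$-fold product some member of $\cF$ is a configuration of a tree product of that type, then $\forb(m,\cF)\le m^{1+o(1)}$. Otherwise $\forb(m,\cF)=\Omega(m^{1+\gamma})$ for some $\gamma>0$.
\end{cor}

The proof of Theorem~\ref{thm:main} compares the number of traces on a random set of rows with the sizes of Hamming balls. This comparison is familiar from Haussler's packing theorem \cite{H}. Our treatment of columns close to a common centre is a simple form of F\"uredi's delta-system method \cite{F83}, and the recursion in Section~3 is related to the block argument of Marcus and Tardos \cite{MT}. The closest general result we know for arbitrary traces is due to Wu \cite{Wu}, who converts bounds for fixed column sum into bounds with polynomial dependence on the column sum.

Section~2 collects elementary facts about tree products. Section~3 finds whole products in matrices satisfying a locality condition. Theorem~\ref{thm:main} is proved in Section~4, the corollaries are proved in Sections~5 and~6, and Section~7 lists open problems.

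We identify a column with the set of rows in which it has a 1, and a simple matrix with its set of columns. The \emph{distance} between columns $a,b$ is $|a\sd b|$. For a set $R$ of rows, $A|_R=\{a\cap R:a\in A\}$ is the set of \emph{traces} on $R$. A \emph{sample of rate $p$} contains each row independently with probability $p$, and $e_A(p)$ is the expected number of traces of $A$ on such a sample. The \emph{VC-dimension} of $A$ is the largest $|R|$ with $|A|_R|=2^{|R|}$.

\section{Product Constructions}

Call $A$ \emph{$(K,t)$-rich} if there are $j\le K$ and $\sigma\in\{0,1\}^j$ such that $A$ contains the product of $M(\cT,\sigma)$ with $K-j$ factors $T_t$, for every $j$-partite tight tree $\cT$ with at most $t$ edges.

\begin{lem}\label{lem:rich}\leavevmode
\begin{enumerate}[(a)]
\item Every product of $K$ factors from $\{I_t,I_t^c,T_t\}$ is $(K,t)$-rich. In particular, so is every matrix of VC-dimension at least $Kt$.
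\item Let $W$ be $(K,t)$-rich and let $\sigma\in\{0,1\}^j$. If $M(\cT,\sigma)\times W\prec A$ for every $j$-partite tight tree $\cT$ with at most $t$ edges, then $A$ is $(K+j,t)$-rich.
\item Every $(K,t)$-rich matrix has a $(K,t)$-rich restriction to a number of rows bounded in terms of $K$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part of a tight tree with at most $t$ edges has at most $t$ vertices, which gives (a). For (b), split the parts of a tight tree into two groups. Its projections onto the two groups are tight trees with no more edges, and its matrix is a submatrix of the product of their matrices. Part (c) holds because the definition involves boundedly many configurations of bounded size.
\end{proof}

We find trees by the usual greedy argument.

\begin{lem}\label{lem:greedy}
Let $\cH$ be a nonempty finite set of pairs $(\ell,X)$, where $\ell$ is a label and $X$ is a transversal of $j\ge1$ disjoint sets. Let $\partial_i\cH$ be the set obtained by deleting the $i$th coordinate of $X$ from every pair. If $|\cH|>jt|\partial_i\cH|$ for all $i$, then for some $\ell$ the transversals with label $\ell$ contain every $j$-partite tight tree with at most $t$ edges, with parts respected.
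\end{lem}

\begin{proof}
As long as a member of some $\partial_i\cH$ has between $1$ and $t$ remaining extensions, delete these. Fewer than $|\cH|$ pairs are deleted. In a surviving pair, any coordinate can be replaced in at least $t$ other ways without changing the label. Hence a tree can be embedded one vertex at a time.
\end{proof}

\begin{lem}\label{lem:VC}
If $A$ has $m$ rows and VC-dimension at most $d$, then $|A|\le(m+1)^d$, and $p^d e_A(p')\le e_A(pp')\le e_A(p')$ for $p,p'\in(0,1]$.
\end{lem}

\begin{proof}
The first bound is the Sauer--Shelah lemma \cite{Sa,Sh}, and the last is clear. For the middle one it suffices, after conditioning on a sample of rate $p'$, to treat $p'=1$. By Alon \cite{Al} and Frankl \cite{Fr}, there is a family $D$ closed under subsets with $|D|=|A|$ and $|D|_R|\le|A|_R|$ for all $R$. Its members have size at most $d$, so $e_A(p)\ge e_D(p)\ge p^d|A|$.
\end{proof}

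\section{Inductive Results}

Let $\emptyset=S_0\subseteq S_1\subseteq\cdots\subseteq S_h$, where $S_h$ is the set of all rows of a simple matrix $A$. An \emph{$i$-cell} is a maximal set of columns agreeing on $S_i$. We call the chain \emph{$N$-local} if, for all $0\le i<l\le h$, each $i$-cell is nonconstant on at most $N^{l-i+1}$ rows of $S_l$. Under this condition whole products can be found.

\begin{prop}\label{prop:local}
For integers $c\ge0$, $t,d\ge1$ and $\eps>0$ there is an $h$ such that the following holds for all large $N$. If $A$ has VC-dimension at most $d$, has an $N$-local chain $S_0\subseteq\cdots\subseteq S_h$, and $|A|\ge N^{(c+\eps)h}$, then $A$ contains a product of $c+1$ factors from $\{I_t,I_t^c,T_t\}$.
\end{prop}

\begin{proof}
We use induction on $c$. For $c=0$ take $h=1$ and apply Theorem~\ref{thm:BB}.

Let $c\ge1$. By the product Ramsey theorem there is a $t_1$ such that every 4-colouring of $[t_1]^c$ is constant on a subgrid with $t$ values in each coordinate. Let $h'$ be given by the inductive hypothesis for $c-1,t_1,d,\eps/3$, and let $h$ be a large multiple of $h'$. We consider only $i$-cells with $i$ divisible by $h'$. The \emph{children} of an $i$-cell are the $(i+h')$-cells inside it. By Lemma~\ref{lem:VC} a cell has at most $N^{\Lambda_0}$ children, where $\Lambda_0=d(h'+2)$. Put $\Lambda=\Lambda_0(t_1^c+1)+1$. Neither constant depends on $h$.

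For a cell $u$, let $\pi(u)$ be the number of distinct nonconstant rows of $u$, regarded as a matrix. Call $u$ \emph{large} if $\pi(u)\ge N^\Lambda$. A cell that is not large has at most $N^{d(\Lambda+1)}$ columns. In particular $A$ is large when $h$ is large, while $h$-cells are single columns and are not large. We claim that some large cell $u$ satisfies
\begin{equation}\label{eq:children}
\sum_{v\text{ a child of }u}\pi(v)>N^{(c-1+\eps/2)h'}\pi(u).
\end{equation}
Suppose not, and call a cell \emph{active} if it and all its ancestors are large. The sum of $\pi$ over the active $i$-cells is then at most $N^{(c-1+\eps/2)i}\pi(A)$, and $\pi(A)\le N^{h+1}$. So there are at most $hN^{(c+\eps/2)h+1}$ active cells. Every column lies in a child of an active cell that is itself not large. Hence
\[
|A|\le hN^{(c+\eps/2)h+1+\Lambda_0+d(\Lambda+1)},
\]
which is a contradiction if $h$ and then $N$ are large.

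Fix a large $i$-cell $u$ satisfying \eqref{eq:children}. Let $Y$ be a set of $\pi(u)$ rows that are distinct and nonconstant on $u$. For each child $v$, choose $Y_v\subseteq Y$ consisting of $\pi(v)$ rows that are distinct and nonconstant on $v$. Put $P(y)=\{v:y\in Y_v\}$. By \eqref{eq:children}, at least $\pi(u)N^{-\Lambda_0}$ rows $y$ have $|P(y)|\ge N^{(c-1+\eps/3)h'}$.

For such a $y$, regard $P(y)$ as a simple matrix on the rows $S_{i+h'}$. The chain $\emptyset\subseteq S_{i+1}\subseteq\cdots\subseteq S_{i+h'}$ is $N$-local for it. By induction, $P(y)$ contains an array of children indexed by $[t_1]^c$ that forms a product of $c$ factors of order $t_1$. There are at most $3^cN^{\Lambda_0t_1^c}$ choices for the array and its factors. So one choice is shared by a set $Y'$ of at least $N/3^c$ rows. These rows are distinct on every child in the array, and they lie outside $S_{i+h'}$.

Order $Y'$ and go through the $t_1^c$ children of the array in turn. For each child, apply Theorem~\ref{thm:BB} to the transpose of its restriction to the current subset of $Y'$, and then the Erd\H os--Szekeres theorem. We obtain a smaller subset on which the child contains $I$, $I^c$, $T$ with its rows in order, or $T$ with its rows in reverse order. Each of these four outcomes is inherited by further subsets. As $N$ is large, $t$ rows remain at the end.

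Colour each child in the array by its outcome and take a monochromatic subgrid of side $t$. The rows of $S_{i+h'}$ are constant on each child and exhibit a product of $c$ factors of order $t$ on this subgrid. The remaining $t$ rows of $Y'$ supply one more factor.
\end{proof}

\section{Avoiding Tree Products}

For the induction we need a statement in which the number of columns is replaced by the rate at which sampling destroys traces.

\begin{thm}\label{thm:sample}
Let $k\ge0$ and $t\ge1$ be integers, let $\eps,C>0$, and let $n$ be a sufficiently large real number. If a nonempty simple matrix $A$ has at most $n^C$ rows and
\[
e_A(1/n)\le n^{-k-\eps}|A|,
\]
then $A$ is $(k+1,t)$-rich.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t$ at least as large as the numbers of edges of the trees, and the orders of the triangular factors, in the finitely many tree products of the hypothesis. Then every $(k+1,t)$-rich matrix contains a member of $\cF$. If $A$ has $m$ rows, then $e_A(1/m)\le(1+1/m)^m<3$. So if $|A|\ge m^{k+2\eps}$ and $m$ is large, Theorem~\ref{thm:sample} applies with $n=m$.
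\end{proof}

Here is an outline of the proof of Theorem~\ref{thm:sample}. A sample of rate $n^{-r}$ distinguishes columns at distance much more than $n^r$. We choose a scale $r$ at which the number of traces falls faster than $n^{-kr}$, and at which the sizes of balls vary smoothly. At this scale there are two possibilities. If there are about as many traces as balls of radius $n^r$, each ball varies on few rows, and Proposition~\ref{prop:local} applies. If there are many more traces than balls, the excess is caused by a bounded number of exceptional rows in each column. These rows form a tight tree. The other factors come from induction, applied on a set of rows so small that one choice of them serves the whole tree.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We use induction on $k$. If $k=0$, then $|A|\ge n^\eps$, and Theorem~\ref{thm:BB} applies. Let $k\ge1$, and suppose that there is a sequence of counterexamples with $n\to\infty$. All terms $o(1)$ refer to this limit, and we pass to subsequences freely. By Lemma~\ref{lem:rich}(a), the VC-dimension is at most $d=(k+1)t$. Hence $|A|=n^{\alpha+o(1)}$ for some finite $\alpha$.

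We often use the following consequence of Chernoff's inequality. Given $n^{O(1)}$ sets of rows, a sample has the following property with probability $1-n^{-\omega(1)}$. Each set whose expected intersection $\mu$ with the sample is at least $\log^2n$ meets it in between $\mu/2$ and $2\mu$ rows, and each other set meets it in at most $2\log^2n$ rows. We then call the sample \emph{typical}. The given sets will always include all symmetric differences of two columns.

Let $b(a,\rho)$ be the number of columns of $A$ within distance $\rho$ of $a$. For a rational $s\in[0,1]$, sorting the columns by $\lfloor\log_2b(a,n^s)\rfloor$ gives $O(\log n)$ classes. Do this for a sufficiently slowly growing list of rationals and keep the largest class. We obtain $A'\subseteq A$ with $|A'|=n^{\alpha-o(1)}$ and a nondecreasing function $\beta$ such that $b(a,n^s)=n^{\beta(s)+o(1)}$ for every rational $s$, uniformly in $a\in A'$. Extend $\beta$ to a nondecreasing function on $[0,1]$. For fixed $s^-<s<s^+$ and $a\in A'$,
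\begin{equation}\label{eq:balls}
n^{\beta(s^-)-o(1)}\le b(a,n^{s+o(1)})\le n^{\beta(s^+)+o(1)}.
\end{equation}

By Lemma~\ref{lem:VC}, the functions $s\mapsto\log_ne_{A'}(n^{-s})$ are nonincreasing and $d$-Lipschitz. We may assume that they converge uniformly on $[0,1]$ to a function $f$. We have $f(0)=\alpha$ and $f(1)\le\alpha-k-\eps$, so $f'<-k-\eps/2$ on a set of positive measure. A monotone function is differentiable almost everywhere. We may therefore fix $r\in(0,1)$ such that
\[
f'(r)<-k-\eps/2\qquad\text{and}\qquad\lambda:=\beta'(r)\text{ exists.}
\]

Put $g(s)=f(s)+\beta(s)-\alpha$. For any fixed $\xi>0$, two columns that agree on a typical sample of rate $n^{-s+\xi}$ are within distance $n^s$. It follows that $g(s)\ge0$ at every $s\in(0,1)$ where $\beta$ is continuous. In particular $g(r)\ge0$. The next two lemmas give the required contradiction.

\begin{lem}\label{lem:zero}
If $g(r)=0$, then $A$ is $(k+1,t)$-rich for large $n$.
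\end{lem}

\begin{proof}
Since $g\ge0$ on a dense set, $g'(r)=0$. Thus $\lambda=-f'(r)>k+\eps/2$. Take $h$ from Proposition~\ref{prop:local} for $k,t,d,\eps/4$, and let $\eta=\min(\eps,1)/100$. Choose $w>0$ so small that $[r-w,r+(h+1)w]\subset(0,1)$, and that on this interval $f$ and $\beta$ differ from their tangent lines at $r$ by at most $\eta w$. Put $N=n^w$ and $r_i=r+(h-i)w$ for $0\le i\le h$. For $a\in A'$ let
\[
P_i(a)=\bigcup\{a\sd b:b\in A',\ |a\sd b|\le n^{r_i}\},
\]
and let $A_i$ be the set of $a\in A'$ with $|P_i(a)|>n^{r_i+w/2}$.

We first show that $A_i$ is negligible. Put $\xi=w/(10\lambda+10)$, and take a maximal subset $Z$ of $A_i$ with pairwise distances at least $n^{r_i+\xi}$. By \eqref{eq:balls},
\[
|Z|\ge|A_i|\,n^{-\beta(r)-\lambda(r_i-r+\xi)-\eta w-o(1)}.
\]
Let $R$ be a typical sample of rate $n^{-r_i}$. For $a\in Z$, the set $P_i(a)\cap R$ has at least $n^{w/2}/2$ rows, and it is a union of sets $(a\sd b)\cap R$ of size at most $2\log^2n$. So the columns of $A'$ within distance $n^{r_i}$ of $a$ have at least $n^{w/2-o(1)}$ traces on $R$. Different members of $Z$ give disjoint sets of traces. Hence $|Z|\le n^{f(r_i)-w/2+o(1)}$. As $f(r)+\beta(r)=\alpha$, we conclude that
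\[
|A_i|\le n^{\alpha+\lambda\xi+2\eta w-w/2+o(1)}=o(|A'|).
\]

Let $A''=A'\setminus\bigcup_iA_i$, and take a maximal subset of $A''$ with pairwise distances at least $n^{r_0}$. The balls of radius $n^{r_0}/3$ about its members are disjoint, and those of radius $n^{r_0}$ cover $A''$. So for some $a_0\in A''$, the set $B$ of columns of $A''$ within distance $n^{r_0}$ of $a_0$ has size at least $n^{\beta(r)+\lambda hw-\eta w-o(1)}$.

Choose nested typical samples $S_1\subseteq\cdots\subseteq S_h$, where $S_i$ has rate $n^{-r_i+w/4}$. Columns agreeing on $S_i$ are within distance $n^{r_i}$. Thus the nonconstant rows of an $i$-cell of $B$ lie in $P_i(a)$ for some $a\in A''$, where we take $a=a_0$ if $i=0$. For $l>i$ the expected size of $P_i(a)\cap S_l$ is at most $N^{l-i+3/4}$. The chain is therefore $N$-local for $B|_{S_h}$. Finally, each trace on $S_h$ comes from at most $n^{\beta(r)+o(1)}$ columns, so
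\[
|B|_{S_h}|\ge N^{\lambda h-\eta-o(1)}\ge N^{(k+\eps/4)h}.
\]
Proposition~\ref{prop:local} and Lemma~\ref{lem:rich}(a) finish the proof.
\end{proof}

\begin{lem}\label{lem:positive}
If $g(r)>0$, then $A$ is $(k+1,t)$-rich for large $n$.
\end{lem}

\begin{proof}
Choose positive constants
\[
g(r)\gg\theta_0\gg w_1\gg\theta_1\gg\cdots\gg w_k\gg\theta_k\gg\xi,
\]
each sufficiently small in terms of its predecessors and of $k,t,\eps,r,f,\beta$. Put $C_1=2\lambda+4$.

Let $Z$ be a maximal subset of $A'$ with pairwise distances at least $n^r$. We call its members \emph{centres}. Assign to each $a\in A'$ a centre $u(a)$ at distance less than $n^r$. The balls of radius $n^r/3$ about the centres are disjoint. By \eqref{eq:balls} this gives $|Z|\le n^{\alpha-\beta(r)+o(1)}$. For every fixed small $x>0$, it also gives
\begin{equation}\label{eq:pack}
\text{at most $n^{(\lambda+1)x}$ centres lie within distance $n^{r+x}$ of any given centre.}
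\end{equation}

\smallskip\noindent\emph{Step 1: a bounded set of exceptional rows for each column.}
Let $R$ be a sample of rate $n^{-r-\xi}$, and put $D(a)=(a\sd u(a))\cap R$. The probability that $|D(a)|\ge q$ is at most $n^{-\xi q}$. So there is a constant $q$ such that, with probability $1-o(1/|A|)$, the sample is typical and $|D(a)|\le q$ for all $a\in A'$.

Let $B\subseteq A'$ contain one column for each trace on $R$. In the notation $e_B$ we sample from $R$ only. Then
\[
\E|B|=n^{f(r+\xi)+o(1)},\qquad \E\,e_B(2n^{-w_i})=n^{f(r+\xi+w_i)+o(1)}.
\]
Let $\chi$ be the indicator that the event of the previous paragraph fails. By the choice of $r$, the random variable
\[
|B|-\tfrac12\E|B|-\sum_{i=1}^kn^{(k+\eps/3)w_i}e_B(2n^{-w_i})-\chi|A|
\]
has positive expectation. Fix $R$ for which it is positive. Then $\chi=0$, and
\begin{equation}\label{eq:B}
|Z|\le n^{-\theta_0}|B|,\qquad e_B(2n^{-w_i})\le n^{-(k+\eps/3)w_i}|B|\quad(1\le i\le k).
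\end{equation}
The first inequality uses $\alpha-\beta(r)=f(r)-g(r)$.

By pigeonholing and a random partition, there are $q'\le q$, a partition $R=R_1\cup\cdots\cup R_{q'}$, values $\sigma_i\in\{0,1\}$, and a set $B_0\subseteq B$ with $|B_0|=\Omega(|B|)$, with the following property. For each $b\in B_0$, the set $D(b)$ has exactly one row in each $R_i$, and $b$ has entry $\sigma_i$ in that row. For $J\subseteq[q']$ put
\[
\phi_J(b)=\Bigl(u(b),\ D(b)\cap\bigcup_{i\in J}R_i\Bigr),\qquad m_J=|\phi_J(B_0)|.
\]
Note that $m_{[q']}=|B_0|$.

Suppose first that $m_J\le n^{-\theta_{|J|}}|B|$ whenever $|J|\le k$. Let $L=(k+1)t+1$, and choose $J$ maximizing $m_JL^{-|J|}$. Then $m_J\ge|B_0|L^{-q}$, so $|J|>k$. Also $m_J\ge Lm_{J\setminus\{i\}}$ for every $i\in J$. Apply Lemma~\ref{lem:greedy} to $\phi_J(B_0)$, using $k+1$ of the coordinates in $J$ as the transversal, and the centre together with the other coordinates as the label. Columns with a common centre differ from it in $R_i$ only at their own row of $D$. So the trees we obtain give the matrices $M(\cT,\sigma)$ with $k+1$ parts, and $A$ is $(k+1,t)$-rich.

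Otherwise, choose $J$ of least size $j\le k$ such that $m_J>n^{-\theta_j}|B|$. By \eqref{eq:B} we have $j\ge1$, and by minimality
\begin{equation}\label{eq:shadow}
m_{J\setminus\{i\}}\le n^{-\theta_{j-1}}|B|\qquad(i\in J).
\end{equation}
Let $B_1\subseteq B_0$ contain one column for each value of $\phi_J$, and write $\phi_J(b)=(u(b),X(b))$. Put $w=w_j$ and $N=n^w$.

\smallskip\noindent\emph{Step 2: small sets of rows for the other factors.}
Let $S$ and $R'$ be independent samples of rate $1/N$ from $R$. By \eqref{eq:B} and Markov's inequality, we can fix $S$ so that:
\begin{enumerate}[(i)]
\item $\E_{R'}|B|_{S\cup R'}|\le2N^{-k-\eps/3}|B|$;
\item at least half of the columns $b\in B_1$ have $D(b)\cap S=\emptyset$;
\item centres that agree on $S$ are within distance $n^{r+2w}$.
\end{enumerate}
Indeed, (i) has probability at least $1/2$. The other two have probability $1-o(1)$, because $|D(b)|\le q$ and $R$ is typical.

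Divide the centres into \emph{classes} according to their traces on $S$. For a class $c$, let $Q_c$ be the set of rows of $R$ on which its centres are not all equal. By (iii) and \eqref{eq:pack}, a class has at most $N^{2\lambda+2}$ centres. Any two of them differ in at most $N^2$ rows of $R$. Thus $|c|$ and $|Q_c|$ are both at most $N^{C_1}$.

Delete from $B_1$ every column $b$ for which $D(b)$ meets $S$, or for which $X(b)$ meets $Q_c$, where $c$ is the class of $u(b)$. By \eqref{eq:shadow}, there are at most $jN^{C_1}n^{-\theta_{j-1}}|B|$ columns of the second kind. The remaining set $B_2$ therefore satisfies $|B_2|\ge n^{-\theta_j}|B|/3$. For each pair $(c,X)$ arising from $B_2$, define the simple matrix
\[
L_{c,X}=\{b\cap Q_c:\ b\in B_2,\ u(b)\in c,\ X(b)=X\}
\]
on the rows $Q_c$. Since $u(b)$ and $X(b)$ determine $b$, we have $|L_{c,X}|\le N^{C_1}$.

If two columns of $B_2$ give the same column of the same $L_{c,X}$, their centres differ in at most $2q$ rows of $R$. As $R$ is typical, these centres are within distance $n^{r+2\xi}$. By \eqref{eq:pack},
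\begin{equation}\label{eq:mass}
\sum_{c,X}|L_{c,X}|\ge\tfrac13n^{-\theta_j-C_1\xi}|B|.
\end{equation}

Next, if $b\in B_2$ and $X(b)\subseteq R'$, then the trace of $b$ on $S\cup R'$ determines $c$, $X(b)$ and $b\cap Q_c\cap R'$. It determines $c$ because $b$ agrees with $u(b)$ on $S$. It then determines $X(b)$ as the set of rows of $R'\setminus Q_c$, in the parts indexed by $J$, where $b$ differs from the centres of $c$. The event $X\subseteq R'$ has probability $N^{-j}$ and is independent of $R'\cap Q_c$. Hence (i) gives
\begin{equation}\label{eq:slope}
\sum_{c,X}e_{L_{c,X}}(1/N)\le2N^{j-k-\eps/3}|B|.
\end{equation}

Call $(c,X)$ \emph{good} if $e_{L_{c,X}}(1/N)\le N^{-(k-j)-\eps/4}|L_{c,X}|$. Since $\theta_j,\xi\ll w$, inequalities \eqref{eq:mass} and \eqref{eq:slope} show that good pairs contribute at least half of the sum in \eqref{eq:mass}. In particular, there are at least $N^{-C_1-1}|B|$ good pairs.

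\smallskip\noindent\emph{Step 3: combining the factors.}
Since $j\ge1$, the inductive hypothesis applies to each good $L_{c,X}$, with $k-j$, $\eps/4$, $C_1$ and $N$ in place of $k$, $\eps$, $C$ and $n$. By Lemma~\ref{lem:rich}(c), there is a set $Y\subseteq Q_c$ of at most $t'=t'(k,t)$ rows such that $W=L_{c,X}|_Y$ is $(k-j+1,t)$-rich. Give $X$ the label $(c,Y,W)$, and let $\cH$ be the resulting set of labelled transversals.

There are at most $N^{C_1t'+1}$ labels for each $c$. The class $c$ is determined by the centre, so \eqref{eq:shadow} gives
\[
|\partial_i\cH|\le N^{C_1t'+1}n^{-\theta_{j-1}}|B|,\qquad\text{whereas}\qquad|\cH|\ge N^{-C_1-1}|B|.
\]
Since $w\ll\theta_{j-1}$, Lemma~\ref{lem:greedy} applies. It yields a label $(c,Y,W)$ whose transversals contain every $j$-partite tight tree $\cT$ with at most $t$ edges.

The vertices of such a copy of $\cT$ lie outside $Q_c$. At a vertex in $R_i$, all centres of $c$ therefore have the same entry, namely $1-\sigma_i$. For each edge $X$ of the copy and each column of $W$, there is a $b\in B_2$ with $u(b)\in c$ and $X(b)=X$ that has this trace on $Y$. This column has entry $\sigma_i$ at a vertex of $\cT$ in $R_i$ exactly when the vertex belongs to $X$. Thus $M(\cT,(\sigma_i)_{i\in J})\times W\prec A$. By Lemma~\ref{lem:rich}(b), $A$ is $(k+1,t)$-rich.
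\end{proof}

This completes the proof of Theorem~\ref{thm:sample}.
\end{proof}

\section{Avoiding Three Columns}

\begin{lem}\label{lem:three}
If $F$ has at most three distinct columns and is a configuration of a product, then it is a configuration of a tree product of the same type.
\end{lem}

\begin{proof}
Any three transversals $e_1,e_2,e_3$ of $j$ parts are edges of a tight tree. To see this, form $e_0$ by choosing in each part a vertex lying in at least two of them, or the vertex of $e_1$ if there is none. Each vertex of $e_l\setminus e_0$ lies in no other $e_{l'}$. We may therefore walk from $e_0$ to each $e_l$ by replacing one vertex at a time.

Fix a copy of $F$ in a product with $j$ factors $I$ or $I^c$. Let $V_i$ be the set of rows of the copy in the $i$th of these factors. A column of the product is specified by indices $x_1,\ldots,x_j$ and a column $\tau$ of the product of the triangular factors. Call $x_i$ \emph{blank} if $x_i\notin V_i$. Columns that are equal in $F$ have the same blank positions and the same nonblank indices.

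For each distinct column of $F$, choose one representative and replace its blank indices by new vertices. This gives at most three transversals, which lie in a tight tree. Extend the tree so that it includes all vertices of the sets $V_i$. For each transversal with a blank index, add also $|F|$ edges that replace this index by further new vertices.

A column of $F$ with no blank index has all its repetitions in the corresponding tree product, with the same values of $\tau$ as before. A column with a blank index has its repetitions among the added edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The lower bound comes from an $X(\cF)$-fold product. For each type with $X(\cF)+1$ factors, some product of that type contains a member of $\cF$. Lemma~\ref{lem:three} and Theorem~\ref{thm:main} give the upper bound.
\end{proof}

\begin{rem}\label{rem:four}
The extension of the 4-cycle (see \cite{ASW}) shows that three columns is best possible. Let $F$ be $I_2\times I_2$ with two rows of 1's added. Clearly $F\prec I\times I\times I\times I$. In any other 4-fold product, a factor $I^c$ or $T$ supplies the rows of 1's in addition to its other rows, and each $I_2$ needs either one factor $I$ or $I^c$, or two factors $T$. Hence $X(F)\le3$. On the other hand, $F$ is a 4-uniform hypergraph with six vertices and four edges. The deletion method gives an $F$-free 4-uniform hypergraph with $\Omega(m^{10/3})$ edges, so $\forb(m,F)=\Omega(m^{10/3})$.
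\end{rem}

\section{Avoiding Forests}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The first assertion is Theorem~\ref{thm:main} with $k=1$. Suppose that for some type, no member of $\cF$ lies in a tree product. If the type has a factor $T$, every product of that type is a tree product. Then $\forb(m,\cF)=\Omega(m^2)$.

Otherwise, take a bipartite graph on $m$ vertices with $\Omega(m^{1+\gamma})$ edges, whose girth exceeds the number of columns of every member of $\cF$. Form its incidence matrix, and complement the rows of each part that corresponds to a factor $I^c$. A copy of a member of $\cF$ would use the edges of a forest, possibly with some isolated vertices. Such a forest extends to a tree with the same bipartition, which is a 2-partite tight tree. Hence the matrix avoids $\cF$.
\end{proof}

As an example, let $Q_8=[0\ 1]\times I_2$, and let $F_{14}$ consist of two complementary columns with three 1's each. Sali and Spiro \cite{SS} asked for $\forb(m,\{Q_8,F_{14}\})$ and predicted that it is $o(m^2)$. We have $F_{14}\prec T\times T$. In the other five types, $Q_8$ takes $I_2$ from a factor $I$ or $I^c$ and its first row from the other factor. When neither factor is $T$, its four columns can be taken to be the edges of a path. Thus $\forb(m,\{Q_8,F_{14}\})\le m^{1+o(1)}$.

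\begin{rem}\label{rem:DS}
Theorem~\ref{thm:main} is false without the term $o(1)$. Let $\cF$ consist of $I_3^c$, $T_3\times T_3$, $I_3\times T_5$ and the incidence matrix of a path with five edges. This family satisfies the hypothesis for $k=1$.

By \cite{HS,FH}, there is a set of $\omega(m)$ points in $[m]^2$ with no five points
\[
(x,i_1),\ (x',i_2),\ (x,i_3),\ (x',i_4),\ (x,i_5),\qquad x\ne x',\quad i_1<\cdots<i_5.
\]
Take the corresponding columns of $I_m\times T_m$. Two rows from the first factor have no common 1, and two rows from the second factor are nested. This excludes $I_3^c$, $T_3\times T_3$ and the path. In a copy of $I_3\times T_5$, two rows of $I_3$ must come from the first factor, and then all rows of $T_5$ must come from the second. That would give five points as above. Hence $\forb(m,\cF)=\omega(m)$.
\end{rem}

\section{Future Directions}

Our upper bounds determine exponents, and the proof gives no explicit estimate for the term $o(1)$. In particular we have not proved the $\Theta$ statement of Conjecture~\ref{conj} for three columns.

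\begin{quest}
Is $\forb(m,F)=O(m^{X(F)})$ for every $F$ with at most three distinct columns?
\end{quest}

\begin{quest}
Can the factor $m^{o(1)}$ in Theorem~\ref{thm:main} be replaced by a power of $\log m$?
\end{quest}

Let $Y(\cF)$ be the least $k$ for which the hypothesis of Theorem~\ref{thm:main} holds. For every family with $X(\cF)\ge1$ we now have
\[
\Omega(m^{X(\cF)})\le\forb(m,\cF)\le m^{Y(\cF)+o(1)}.
\]
When $X(F)=Y(F)$, this confirms the conjecture of Anstee, Sali and Wu \cite{ASW} up to a factor $m^{o(1)}$. When $X(F)<Y(F)$, the trees forced by our theorem need not contain $F$, and their conjecture remains open.

\begin{quest}
For a single configuration $F$ with $X(F)<Y(F)$, is the exponent of $\forb(m,F)$ always attained by submatrices of a fixed type of product?
\end{quest}

\end{document}
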